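\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\st}{\leq_{\mathrm{st}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{supp}

\begin{document}
\setlist{noitemsep}

\title[Negative association, covers, and concentration]{Negative association, covers of index sets, and failure of concentration}
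\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Mossel's conjecture that Lipschitz functions of negatively associated Bernoulli random variables obey a Gaussian concentration inequality. In fact, an increasing $1$-Lipschitz function of $n$ such variables can have variance of order $n^{2}$. Our construction attaches an independent negatively associated vector to each member of a cover of the index set, and it hides a coset of a linear code from one side of every bipartition. We also determine which families of blocks of negatively associated variables can read a common random bit through increasing functions. It follows that the Shearer--Finner inequality fails for increasing events under negative association.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns three subjects: negative dependence of Bernoulli random variables, concentration of Lipschitz functions on discrete cubes, and inequalities of Shearer type for covers of an index set. Its main result is a counterexample to a conjecture of Mossel.

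{\em Concentration under negative dependence.}
Random variables $X_{1},\ldots,X_{n}$ are \emph{negatively associated} if increasing functions of disjoint sets of them are non-positively correlated~\cite{JP}. Sums of such variables satisfy the same Chernoff--Hoeffding bounds as sums of independent ones~\cite{DR,Shao}. Mossel conjectured that this extends from sums to Lipschitz functions, as it does in the independent case~\cite{McDiarmid}. The conjecture, recorded by Pemantle--Peres~\cite[Conjecture~1.1]{PP}, asserts that there are constants $c_{0},c_{1}>0$ such that
\begin{equation}\label{E:mossel}
	\PP\bigl(f(X)-\E f(X)\geq r\bigr) \, \leq \, c_{0}\exp\!\left(-\tfrac{c_{1}r^{2}}{n}\right)
\end{equation}
for every negatively associated $X$ in $\{0,1\}^{n}$, every $f\colon\{0,1\}^{n}\to\R$ that is $1$-Lipschitz for the Hamming metric, and every $r>0$.

The known results either strengthen the hypothesis on $X$ or restrict $f$. Pemantle--Peres~\cite{PP} proved \eqref{E:mossel} for the strongly Rayleigh measures of~\cite{BBL} and for homogeneous measures with the stochastic covering property; see Hermon--Salez~\cite{HS} for an approach through entropy. Garbe--Vondr\'ak~\cite{GV} proved it under negative regression. Duppala--Li--Luque--Srinivasan--Valieva~\cite{DLLSV} obtained lower tail bounds under negative association for increasing submodular functions. For general $X$ and $f$, it appears to have been unknown even whether the variance of $f(X)$ must be $o(n^{2})$.

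We show that it need not be. In Corollary~\ref{corollary:mossel}, we find an absolute constant $c'>0$ and, for all large $n$, a negatively associated $X$ in $\{0,1\}^{n}$ and an increasing $1$-Lipschitz function $f$ with
\[
	\PP\bigl(f(X)-\E f(X)\geq c'n\bigr)\,\geq\,\tfrac13
	\quad\text{and}\quad
	\PP\bigl(f(X)-\E f(X)\leq -c'n\bigr)\,\geq\,\tfrac13 .
\]
More is true. By Theorem~\ref{theorem:main}, a negatively associated measure can divide its mass, in arbitrary proportions and up to an exponentially small error, among exponentially many sets whose mutual distances are linear in $n$.

{\em Covers versus partitions.}
Our use of covers resembles the covering method of Schneider--Solecki~\cite{SS}. They study concentration on a product through a cover of its index set, paying separately for each member of the cover and keeping track of how often each index is covered. The strength of their method comes from the fact that multiple covers can be much more efficient than partitions, as happens for pathological submeasures. A similar gap works here in the opposite direction. Negative association is a condition on partitions only. It forbids two \emph{disjoint} sets of coordinates to read a common random bit through increasing functions, but it says nothing directly about overlapping sets. We therefore look for information that can be read robustly from all the coordinates together, but never from both sides of a bipartition. The concentration inequality of~\cite{SS} itself is needed only for covers of multiplicity one.

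{\em From codes to negatively associated vectors.}
Suppose that a linear code $C\leq\F_{q}^{m}$ projects onto every set of at most $m/2$ coordinates. Then a uniformly random element of a coset $v+C$ reveals nothing about $v$ on the smaller side of any bipartition, although different cosets may be far apart. This is the coset coding of Ozarow--Wyner~\cite{OW}. Distant and locally indistinguishable cosets of a locally generated code are also familiar from quantum codes; see Eldar--Harrow~\cite{EH}. The uniform measure on a coset is, in general, not negatively associated. Suppose, however, that $C$ is generated by vectors supported on the members of a cover with bounded set sizes and bounded multiplicity. In Proposition~\ref{proposition:cover}, we compensate for the dependence on each member of the cover separately, by adjoining to its coordinates leading digits that are slightly negatively correlated. The result is a negatively associated vector with values in a finite chain whose length does not depend on~$m$.

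{\em From finite chains to bits.}
To reach Bernoulli variables, we replace each coordinate by a block of bits. The difficulty is that a bipartition may split a block, so that both sides depend on the same original coordinate. Theorem~\ref{theorem:encoding} gives a random encoding, with blocks of bounded size and with small decoding error, that preserves negative association of \emph{every} input. In its proof, a split block is compared with a model in which a coin decides which of the two sides gets to see the input.

{\em Inequalities of Shearer type.}
The argument of~\cite{SS} rests on a version of Shearer's lemma~\cite{CGFS}. The dual form of that lemma is Finner's inequality~\cite{Finner}, which also yields the tail bounds for read-$k$ families of~\cite{GLSS}. Bounds of this kind were extended in~\cite{DLLSV} to supermodular functions of negatively associated variables. In Theorem~\ref{theorem:intersecting}, we prove that disjointness is the only obstruction to reading a common bit through increasing functions. Hence no such extension exists for general increasing functions (Corollary~\ref{corollary:finner}).

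\section{Negative association and concentration}

Here we fix notation and collect the standard facts used later. We write $\N=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. All index sets are finite, and all random variables take finitely many values. The unnormalised Hamming metric on any finite power is denoted by $d_{H}$, and the word \emph{Lipschitz} always refers to it. The restriction of a vector $x$ to a set $S$ of indices is $x_{S}$, and $|x|$ is the number of non-zero entries of $x$. Maps between alphabets are applied to vectors coordinatewise.

\subsection{A review of negative association}

We need the notion for partially ordered alphabets. Powers carry the product order, and \emph{increasing} means order preserving.

\begin{definition}
Let $\Omega$ be a partially ordered set. A random vector $X$ in $\Omega^{V}$, as well as its law, is called \emph{negatively associated} if
\[
	\Cov\bigl(f(X_{S}),g(X_{V\setminus S})\bigr)\,\leq\,0
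\]
for every $S\subseteq V$ and all increasing $f\colon\Omega^{S}\to\R$ and $g\colon\Omega^{V\setminus S}\to\R$.
\end{definition}

Adjoining constant coordinates does not affect this property. The first two closure properties below go back to~\cite{JP}.

\begin{lem}\label{lemma:closure}
Let $\Omega$ be a partially ordered set.
\begin{enumerate}
	\item[$(1)$] If $X$ is negatively associated in $\Omega^{V}$ and $\iota$ is an increasing map from $\Omega$ to a partially ordered set, then $\iota(X)$ is negatively associated.
	\item[$(2)$] Suppose that $\Omega$ carries an addition that is increasing in each argument. If $X$ and $X'$ are independent and negatively associated in $\Omega^{V}$, then $X+X'$ is negatively associated.
	\item[$(3)$] Let $\mu_{1},\ldots,\mu_{N}$ be negatively associated measures on $\Omega^{V}$. Suppose that, for each $S\subseteq V$, they all have the same marginal on $S$ or they all have the same marginal on $V\setminus S$. Then every convex combination of them is negatively associated.
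\end{enumerate}
\end{lem}

\begin{proof}
Point (1) is immediate. For the other two, we use the identity
\begin{equation}\label{E:total}
	\Cov(f,g)\,=\,\E\Cov(f,g\mid\xi)+\Cov\bigl(\E(f\mid\xi),\E(g\mid\xi)\bigr).
\end{equation}
In (2), take $\xi=X'$. The first term is non-positive by negative association of $X$. So is the second, since the two conditional expectations are increasing functions of $X'_{S}$ and $X'_{V\setminus S}$, respectively. In (3), let $\xi$ be the random index of the component. The first term is again non-positive, and the second vanishes because one of the conditional expectations is constant.
\end{proof}

\subsection{Concentration in product spaces}

Let $\mathcal{C}=(C_{a})_{a\in[M]}$ be a \emph{$k$-cover} of a set $I$, which means that every element of $I$ belongs to $C_{a}$ for at least $k$ indices $a$. Given weights $w_{a}>0$ and points $x,y$ of a product indexed by $I$, let $d_{\mathcal{C},w}(x,y)$ be the least total weight of a subfamily of $\mathcal{C}$ covering $\{i\in I\mid x_{i}\neq y_{i}\}$.

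\begin{thm}[Schneider--Solecki~\cite{SS}]\label{theorem:SS}
Let $\xi=(\xi_{i})_{i\in I}$ have independent coordinates, and let $F$ be $1$-Lipschitz with respect to $d_{\mathcal{C},w}$. Then, for every $r>0$,
\[
	\PP\bigl(|F(\xi)-\E F(\xi)|\geq r\bigr)\,\leq\,2\exp\!\left(-\tfrac{kr^{2}}{4\sum_{a}w_{a}^{2}}\right).
\]
\end{thm}

We will apply this to the cover by singletons, where it agrees with McDiarmid's inequality~\cite{McDiarmid} up to the constant in the exponent.

\section{Negative association along a cover}\label{section:cover}

In this section, we turn cosets of a locally generated group into negatively associated vectors (Proposition~\ref{proposition:cover}). Throughout, $\Sigma$ is a finite abelian group.

\begin{definition}
Let $\Omega_{\Sigma}\defeq\N\times\Sigma$, with coordinatewise addition and with the partial order
\[
	(z,w)\preceq(z',w')\quad:\Longleftrightarrow\quad z<z'\ \text{ or }\ (z,w)=(z',w').
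\]
\end{definition}

Addition in $\Omega_{\Sigma}$ is increasing in each argument. We first treat a single member of a cover. The density in the next proof is a perturbation of a density of Farlie--Gumbel--Morgenstern type~\cite{Farlie}.

\begin{lem}\label{lemma:local}
Let $D\in\N_{\geq1}$ and $\delta\in(0,1)$. There exists $R\in\N_{\geq1}$ such that, for every set $E$ with $1\leq|E|\leq D$ and every subgroup $H\leq\Sigma^{E}$, there is a random vector $(Z,W)$ in $[R]^{E}\times\Sigma^{E}\subseteq\Omega_{\Sigma}^{E}$ with the following properties.
\begin{enumerate}
	\item[\textnormal{(i)}] $(Z,W)$ is negatively associated.
	\item[\textnormal{(ii)}] For each $c\in H$, the vectors $(Z,W+c)$ and $(Z,W)$ have the same law.
	\item[\textnormal{(iii)}] $\PP(W\in H)\geq1-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa\defeq\delta/(4D^{4})$. Choose integers $Q\geq144/\kappa$ and $M\geq4D/\delta$, and put $R\defeq MQ$ and $\epsilon\defeq4/Q$. Note that $\epsilon\leq\kappa/36$. We write $\lambda$ for the expectation with respect to the uniform measure on $[R]^{E}\times\Sigma^{E}$. For $u\in[R]$ and $S\subseteq E$, let
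\[
	t(u)\defeq\tfrac{2u-R-1}{R},\qquad
	\tau_{S}(z)\defeq\sum_{i\in S}t(z_{i}),\qquad
	\Theta_{S}(z)\defeq\sum_{\{i,j\}\subseteq S,\ i\neq j}t(z_{i})t(z_{j}).
\]
The function $t$ has mean zero, and $|\Theta_{S}|\leq D^{2}/2$. Let $h_{S}(z)$ be the indicator of the condition that $Q<z_{i}\leq R-Q$ for all $i\in S$, and let $h\defeq(1-\delta/2)h_{E}$. Finally, let $\sigma\defeq(|\Sigma^{E}|/|H|)\mathbf{1}_{H}$, and define
\[
	\rho(z,w)\,\defeq\,1-\kappa\Theta_{E}(z)+h(z)\bigl(\sigma(w)-1\bigr).
\]
Then $\lambda(\rho)=1$, and $\rho\geq h\sigma\geq0$ because $\kappa|\Theta_{E}|\leq\delta/2$. Let $(Z,W)$ have density $\rho$. Point (ii) is clear, and (iii) follows from
\[
	\PP(W\in H)\,\geq\,\lambda(h\sigma)\,=\,\left(1-\tfrac{\delta}{2}\right)\left(1-\tfrac{2}{M}\right)^{|E|}\,\geq\,1-\delta .
\]

To prove (i), let $E$ be the disjoint union of non-empty sets $S$ and $T$, and let $f$ and $g$ be increasing functions of the coordinates in $S$ and in $T$, respectively. After subtracting constants, we have $\lambda(f)=\lambda(g)=0$. Let $\bar f(z)$ be the average of $f(z,w)$ over $w\in\Sigma^{S}$, and put
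\[
	\osc f(z)\,\defeq\,\max\nolimits_{w}f(z,w)-\min\nolimits_{w}f(z,w),\qquad I(f)\,\defeq\,\lambda(f\tau_{S})\,=\,\lambda(\bar f\tau_{S}).
\]
We use the analogous notation for $g$. We claim that
\begin{equation}\label{E:two}
	\lambda(|\bar f|)\,\leq\,2I(f)\qquad\text{and}\qquad\lambda(h_{S}\osc f)\,\leq\,\epsilon I(f).
\end{equation}

Let $\varphi\colon[R]\to\R$ be increasing, and write $\partial\varphi(u)\defeq\varphi(u+1)-\varphi(u)$. Expanding $\varphi$ as $\varphi(1)+\sum_{u<R}\partial\varphi(u)\mathbf{1}_{(u,R]}$, we find, for the uniform measure on $[R]$,
\begin{equation}\label{E:onedim}
	\E(\varphi t)\,=\,\sum\nolimits_{u<R}\partial\varphi(u)\,\tfrac{u(R-u)}{R^{2}}
	\qquad\text{and}\qquad
	\E|\varphi-\E\varphi|\,\leq\,2\,\E(\varphi t).
\end{equation}
The function $\bar f$ is increasing on $[R]^{S}$. Let $\E_{i}$ denote averaging over $z_{i}$. Averaging over one coordinate after another gives $\lambda(|\bar f|)\leq\sum_{i\in S}\lambda(|\bar f-\E_{i}\bar f|)$, so the first part of \eqref{E:two} follows from \eqref{E:onedim}.

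For the second part, let $e\defeq(1,\ldots,1)$ and suppose that $h_{S}(z)=1$. For all $w,w'\in\Sigma^{S}$ we have $(z-e,w')\preceq(z,w)\preceq(z+e,w')$, whence
\[
	\osc f(z)\,\leq\,\bar f(z+e)-\bar f(z-e).
\]
Raise the coordinates one at a time, in a fixed order, from $z-e$ to $z$ and then to $z+e$. This writes the right-hand side as a sum containing two increments $\partial_{i}\bar f$ for each $i\in S$. Each increment is evaluated at a fixed translate of $z$ whose $i$-th coordinate lies in $[Q,R-Q]$. On that interval, $u(R-u)/R^{2}\geq Q/(2R)$. Therefore, by \eqref{E:onedim},
\[
	\lambda(h_{S}\osc f)\,\leq\,\frac{2}{R^{|S|}}\sum_{i\in S}\ \sum_{z\colon Q\leq z_{i}\leq R-Q}\partial_{i}\bar f(z)\,\leq\,\frac{4}{Q}\sum_{i\in S}\lambda\bigl(\bar f\,t(z_{i})\bigr)\,=\,\epsilon I(f).
\]
This proves \eqref{E:two}. In particular $I(f)\geq0$, and the same statements hold for $g$.

Since $\Theta_{E}=\Theta_{S}+\Theta_{T}+\tau_{S}\tau_{T}$ and $\lambda(f)=\lambda(g)=\lambda(\tau_{T})=0$, we have
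\begin{align*}
	\lambda(fg\rho)\,&=\,-\kappa I(f)I(g)+\lambda\bigl(fg\,h\,(\sigma-1)\bigr),\\
	\lambda(f\rho)\,&=\,-\kappa\lambda(\bar f\Theta_{S})+\lambda\bigl(f\,h\,(\sigma-1)\bigr).
\end{align*}
The average of $\sigma-1$ over $\Sigma^{E}$ is $0$, and that of $|\sigma-1|$ is at most $2$. Thus, in the last terms, we may replace $fg$ by $fg-\bar f\bar g$ and $f$ by $f-\bar f$. Moreover, $h\leq h_{S}h_{T}$, $|f-\bar f|\leq\osc f$, and
\[
	|fg-\bar f\bar g|\,\leq\,\osc f\cdot\osc g+|\bar f|\osc g+|\bar g|\osc f .
\]
All these upper bounds depend on $z$ only. Hence \eqref{E:two} gives
\[
	\lambda(fg\rho)\,\leq\,\bigl(-\kappa+2\epsilon^{2}+8\epsilon\bigr)I(f)I(g),\qquad
	|\lambda(f\rho)|\,\leq\,\bigl(\kappa D^{2}+2\epsilon\bigr)I(f),
\]
and likewise for $|\lambda(g\rho)|$. As $(\kappa D^{2}+2\epsilon)^{2}\leq2\kappa^{2}D^{4}+8\epsilon^{2}\leq\kappa/2+8\epsilon^{2}$, we obtain
\[
	\Cov(f,g)\,=\,\lambda(fg\rho)-\lambda(f\rho)\lambda(g\rho)\,\leq\,\left(-\tfrac{\kappa}{2}+18\epsilon\right)I(f)I(g)\,\leq\,0 .\qedhere
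\]
\end{proof}

We now add up independent vectors of this kind over a cover.

\begin{definition}
Let $C\leq\Sigma^{V}$ be a subgroup and let $D,\Delta\in\N_{\geq1}$. We call $C$ \emph{$(D,\Delta)$-local} if there is a cover $(E_{a})_{a\in\mathcal{A}}$ of $V$ such that
\begin{enumerate}
	\item[---$\,$] $1\leq|E_{a}|\leq D$ for each $a\in\mathcal{A}$,
	\item[---$\,$] each $i\in V$ belongs to $E_{a}$ for at most $\Delta$ indices $a$, and
	\item[---$\,$] $C$ is the sum of the subgroups $H_{a}\defeq\{c\in C\mid\spt c\subseteq E_{a}\}$.
\end{enumerate}
We say that $C$ \emph{conceals} a set $\mathcal{V}\subseteq\Sigma^{V}$ \emph{from} $S\subseteq V$ if, for all $v,v'\in\mathcal{V}$, some element of $C$ agrees with $v-v'$ on $S$.
\end{definition}

\begin{prop}\label{proposition:cover}
Let $D,\Delta\in\N_{\geq1}$ and $\delta\in(0,1)$. There exist $s\in\N_{\geq1}$ and a map $\vartheta\colon\{0,\ldots,s\}\to\Sigma$ with the following property. If $C\leq\Sigma^{V}$ is $(D,\Delta)$-local, as witnessed by $(E_{a})_{a\in\mathcal{A}}$, then there are random vectors $Y^{v}$ in $\{0,\ldots,s\}^{V}$, for $v\in\Sigma^{V}$, such that
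\begin{enumerate}
	\item[\textnormal{(i)}] each $Y^{v}$ is negatively associated;
	\item[\textnormal{(ii)}] if $C$ conceals $\mathcal{V}$ from $S$, then $Y^{v}_{S}$ has the same law for all $v\in\mathcal{V}$;
	\item[\textnormal{(iii)}] $\E\,d_{H}(\vartheta(Y^{v}),v+C)\leq\delta\Delta|V|$;
	\item[\textnormal{(iv)}] there are independent random variables $(\xi_{a})_{a\in\mathcal{A}}$ such that each $Y^{v}_{i}$ is a function of those $\xi_{a}$ with $i\in E_{a}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be given by Lemma~\ref{lemma:local}. For each $a\in\mathcal{A}$, apply that lemma to $E_{a}$ and $H_{a}$, and extend the resulting vector by $(0,0)$ outside $E_{a}$. We take these vectors $\xi_{a}=(Z^{a},W^{a})$ to be independent, and put $(Z,W)\defeq\sum_{a}\xi_{a}$. Fix a bijection $\iota_{0}\colon\Sigma\to\{0,\ldots,|\Sigma|-1\}$. The map
\[
	\iota\colon\,\Omega_{\Sigma}\,\longrightarrow\,\N,\qquad(z,w)\,\longmapsto\,z|\Sigma|+\iota_{0}(w)
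\]
is an increasing bijection. Let $s\defeq(\Delta R+1)|\Sigma|-1$, let $\vartheta$ be the second component of $\iota^{-1}$, and set $Y^{v}\defeq\iota(Z,W+v)$.

Point (iv) holds by construction, and (i) follows from Lemma~\ref{lemma:closure}(1) and~(2). Since $C=\sum_{a}H_{a}$, Lemma~\ref{lemma:local}(ii) shows that $Y^{v+c}$ and $Y^{v}$ have the same law for each $c\in C$. As $Y^{v}_{S}$ depends on $v$ only through $v_{S}$, this gives (ii). Finally, the sum of those $W^{a}$ that belong to $H_{a}$ is an element of $C$, and it agrees with $W$ outside $\bigcup\{E_{a}\mid W^{a}\notin H_{a}\}$. The expected size of this union is at most $\delta\sum_{a}|E_{a}|\leq\delta\Delta|V|$, which proves (iii).
\end{proof}

\section{An encoding by bits}\label{section:encoding}

Our next aim is to pass from values in $\{0,\ldots,s\}$ to values in $\{0,1\}$ (Theorem~\ref{theorem:encoding}). A value $y$ will be encoded by throwing about $K+y$ balls into a block of bins, with $K$ large. When the block is split in two, the $K$ additional balls create enough negative correlation to outweigh the dependence of both parts on $y$.

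Fix $s\in\N_{\geq1}$ and $\delta\in(0,\frac13)$, and then an integer $J\geq s$ with
\begin{equation}\label{E:J}
	\left(1-\tfrac{\delta}{2s}\right)^{J}\,\leq\,\delta^{2}.
\end{equation}
The integer $K\geq20J$ will be chosen large in terms of $s$, $\delta$ and $J$.

\begin{definition}\label{definition:split}
Let $\mathcal{W}\defeq\{K-J,\ldots,K+J\}$. For $y\in\{0,\ldots,s\}$, let $N_{y}$ be the random element of $\mathcal{W}$ obtained by choosing
\begin{enumerate}
	\item[---$\,$] $K+y$ with probability $1-2\delta$,
	\item[---$\,$] $K-J$ with probability $\delta$, and
	\item[---$\,$] a uniformly random element of $\mathcal{W}$ with probability $\delta$.
\end{enumerate}
Given $p\in[0,1]$, let $\pi_{y}$ be the law of $(r,N_{y}-r)$, where $r$ has conditional law $\Bin(N_{y},p)$. The two marginals of $\pi_{y}$ are denoted by $\alpha_{y}$ and $\alpha'_{y}$.
\end{definition}

The parameter $p$ is suppressed in the notation. Both $\alpha_{y}$ and $\alpha'_{y}$ increase with $y$ in the stochastic order $\st$. We need two estimates that are uniform in $p\in(0,\frac12]$. Write $\beta_{N}(j)\defeq\PP(\Bin(N,p)=j)$. For $0\leq j\leq N$ and $p\in(0,\frac12]$,
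\begin{equation}\label{E:ratio}
	\varrho_{N}(j)\,\defeq\,\frac{\beta_{N+1}(j)}{\beta_{N}(j)}\,=\,\frac{(1-p)(N+1)}{N+1-j}\,\in\,\left[\tfrac12,N+1\right].
\end{equation}
The first estimate says that the smaller part of a block learns little about $y$.

\begin{lem}\label{lemma:likelihood}
If $K$ is large enough, then $\alpha_{y}(j)\geq(1-\delta)\alpha_{0}(j)$ for all $p\in(0,\frac12]$, $y\in\{0,\ldots,s\}$ and $j\in\N$.
\end{lem}

\begin{proof}
By Definition~\ref{definition:split},
\begin{align*}
	\alpha_{0}(j)-\alpha_{y}(j)\,&=\,(1-2\delta)\bigl(\beta_{K}(j)-\beta_{K+y}(j)\bigr),\\
	\alpha_{0}(j)\,&\geq\,(1-2\delta)\beta_{K}(j)+\delta\beta_{K-J}(j).
\end{align*}
So the assertion holds if $\beta_{K+y}(j)\geq(1-\delta)\beta_{K}(j)$. Otherwise $j\leq K$, and there is an integer $M\in[K,K+s)$ with $\varrho_{M}(j)<(1-\delta)^{1/s}\leq1-\delta/s$. By \eqref{E:ratio}, the inequality $\varrho_{M}(j)<1$ forces $j<p(M+1)\leq(K+s)/2$. Thus, for $K-J\leq N<K$,
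\[
	\frac{\varrho_{N}(j)}{\varrho_{M}(j)}\,\leq\,\frac{M+1-j}{N+1-j}\,\leq\,1+\frac{2J}{K/2-2J}.
\]
For large $K$, it follows that $\varrho_{N}(j)\leq1-\delta/(2s)$ for all these $N$. By \eqref{E:J},
\[
	\alpha_{0}(j)-\alpha_{y}(j)\,\leq\,\beta_{K}(j)\,\leq\,\delta^{2}\beta_{K-J}(j)\,\leq\,\delta\alpha_{0}(j).\qedhere
\]
\end{proof}

The second estimate compares the effect of varying the number of balls with the negative correlation present for a fixed number of balls.

\begin{lem}\label{lemma:thresholds}
If $K$ is large enough, then the following holds. Let $p\in(0,\frac12]$, and let $a,a'\in\N_{\geq1}$ be such that $L\defeq a+a'-1\in\mathcal{W}$. Put
\[
	\varphi_{N}\defeq\PP(\Bin(N,p)\geq a),\qquad\psi_{N}\defeq\PP(\Bin(N,1-p)\geq a'),
\]
as well as $\Phi\defeq\varphi_{K+J}-\varphi_{K-J}$, $\Psi\defeq\psi_{K+J}-\psi_{K-J}$ and $u\defeq\varphi_{L}$. Then
\[
	2\Phi\Psi\,\leq\,\tfrac{\delta}{2J+1}\,u(1-u).
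\]
\end{lem}

\begin{proof}
As $1\leq a\leq L$, we have $u\geq\beta_{L}(a)>0$ and $1-u\geq\beta_{L}(a-1)>0$. We show that $\Gamma\defeq\Phi\Psi/(u(1-u))$ tends to $0$ as $K\to\infty$, uniformly in $p$, $a$ and $a'$. Adding one ball at a time, we see that
\begin{equation}\label{E:gains}
	\Phi\,=\,p\sum_{N=K-J}^{K+J-1}\beta_{N}(a-1),\qquad
	\Psi\,=\,(1-p)\sum_{N=K-J}^{K+J-1}\beta_{N}(a+N-L).
\end{equation}
In particular,
\begin{equation}\label{E:Psi}
	\Psi\,\leq\,2J\max\{\beta_{N}(j)\mid N\in\mathcal{W},\ j\geq a-2J\}.
\end{equation}
We also have
\begin{equation}\label{E:point}
	p\,\beta_{L}(a-1)\,\leq\,p\,(1-u),\qquad
	p\,\beta_{L}(a-1)\,=\,\tfrac{a(1-p)}{L-a+1}\,\beta_{L}(a)\,\leq\,\tfrac{a}{L-a+1}\,u .
\end{equation}

\emph{Case 1: $a\leq3K/4$.} For $N\in\mathcal{W}$, we have $N-a+1\geq K/5$, so $\varrho_{N}(a-1)\in[\frac12,6]$ by \eqref{E:ratio}. Hence $\beta_{N}(a-1)\leq6^{2J}\beta_{L}(a-1)$. With $\eta\defeq\max\{p,a/K\}$, formulas \eqref{E:gains} and \eqref{E:point} give $\Phi\leq10J6^{2J}\eta\min\{u,1-u\}$, and therefore
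\[
	\Gamma\,\leq\,20J6^{2J}\,\eta\,\Psi .
\]
Both $\eta$ and $\Psi$ are at most $1$, and we check that one of them is small. If $p\geq K^{-1/2}$, then \eqref{E:Psi} and the standard bound $\beta_{N}(j)\leq(Np(1-p))^{-1/2}$ give $\Psi\leq4JK^{-1/4}$. If $p<K^{-1/2}$ and $a\leq K^{3/4}$, then $\eta\leq K^{-1/4}$. If $p<K^{-1/2}$ and $a>K^{3/4}$, then, for large $K$, \eqref{E:Psi} and Markov's inequality give $\Psi\leq4JK^{1/2}/(K^{3/4}-2J)$.

\emph{Case 2: $a>3K/4$.} By Hoeffding's inequality, for large $K$,
\[
	\PP\!\left(\Bin\!\left(K+J,\tfrac12\right)\geq\tfrac{3K}{4}-2J\right)\,\leq\,e^{-K/20}.
\]
Thus $u\leq\frac12$, and $\Psi\leq2Je^{-K/20}$ by \eqref{E:Psi}. For $N\in\mathcal{W}$, we have $\beta_{N}(a-1)\leq(2K)^{2J}\beta_{L}(a-1)$. This follows from \eqref{E:ratio} if $N\geq a-1$, and is trivial otherwise. Now \eqref{E:gains} and \eqref{E:point} give $\Phi\leq2J(2K)^{2J+1}u$, so that $\Gamma\leq8J^{2}(2K)^{2J+1}e^{-K/20}$.
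\end{proof}

From now on, $K$ is fixed so that both lemmas apply. The next statement compares a split block with a model in which only one side depends on $y$.

\begin{lem}\label{lemma:owner}
For every $p\in[0,1]$, there exist $\theta\in[0,1]$ and finitely supported probability measures
\[
	B\st A_{0}\st\cdots\st A_{s}\qquad\text{and}\qquad B'\st A'_{0}\st\cdots\st A'_{s}
\]
on $\N$ such that, for each $y\in\{0,\ldots,s\}$, the measure
\[
	\widetilde\pi_{y}\,\defeq\,\theta\,A_{y}\otimes B'+(1-\theta)\,B\otimes A'_{y}
\]
has the same marginals as $\pi_{y}$ and satisfies $\pi_{y}(\varphi\otimes\psi)\leq\widetilde\pi_{y}(\varphi\otimes\psi)$ for all increasing $\varphi,\psi\colon\N\to\R$.
\end{lem}

\begin{proof}
Exchanging the two coordinates if necessary, we may assume that $p\leq\frac12$. If $p=0$, take $\theta\defeq0$, $B\defeq A_{y}\defeq\alpha_{0}$, $A'_{y}\defeq\alpha'_{y}$ and $B'\defeq\alpha'_{0}$. Then $\widetilde\pi_{y}=\pi_{y}$. For $p\in(0,\frac12]$, let $\theta\defeq\delta$ and
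\[
	B\defeq\alpha_{0},\quad A_{y}\defeq\frac{\alpha_{y}-(1-\delta)B}{\delta},\quad
	B'\defeq\Bin(K-J,1-p),\quad A'_{y}\defeq\frac{\alpha'_{y}-\delta B'}{1-\delta}.
\]
By Lemma~\ref{lemma:likelihood}, $A_{y}$ is a probability measure. So is $A'_{y}$, because $\PP(N_{y}=K-J)\geq\delta$. The stochastic inequalities follow from $B=\alpha_{0}\st\cdots\st\alpha_{s}$ and $B'\st\alpha'_{0}\st\cdots\st\alpha'_{s}$. The marginals of $\widetilde\pi_{y}$ are $\alpha_{y}$ and $\alpha'_{y}$ by construction.

Consequently, the bilinear expression $(\widetilde\pi_{y}-\pi_{y})(\varphi\otimes\psi)$ vanishes when $\varphi$ or $\psi$ is constant. It therefore suffices to show that it is non-negative for $\varphi=\mathbf{1}_{[a,\infty)}$ and $\psi=\mathbf{1}_{[a',\infty)}$ with $a,a'\in\N_{\geq1}$. Let $L\defeq a+a'-1$. If $L>K+J$, then $\pi_{y}(\varphi\otimes\psi)=0$, and we are done. If $L<K-J$, then $\pi_{y}((1-\varphi)\otimes(1-\psi))=0$, so
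\[
	(\widetilde\pi_{y}-\pi_{y})(\varphi\otimes\psi)\,=\,(\widetilde\pi_{y}-\pi_{y})\bigl((1-\varphi)\otimes(1-\psi)\bigr)\,\geq\,0 .
\]

Suppose that $L\in\mathcal{W}$, and adopt the notation of Lemma~\ref{lemma:thresholds}. Given $N_{y}=N$, the variable $\varphi(r)$ is increasing in $r$ and $\psi(N-r)$ is decreasing in $r$, so their conditional covariance is non-positive. For $N=L$, we have $\psi(L-r)=1-\varphi(r)$, and the conditional covariance equals $-u(1-u)$. The conditional expectations $\varphi_{N}$ and $\psi_{N}$ range over intervals of lengths $\Phi$ and $\Psi$. Since $\PP(N_{y}=L)\geq\delta/(2J+1)$, identity \eqref{E:total} and Lemma~\ref{lemma:thresholds} yield
\[
	\Cov_{\pi_{y}}(\varphi,\psi)\,\leq\,-\tfrac{\delta}{2J+1}\,u(1-u)+\Phi\Psi\,\leq\,-\Phi\Psi .
\]
On the other hand,
\begin{align*}
	\Cov_{\widetilde\pi_{y}}(\varphi,\psi)\,&=\,-\delta(1-\delta)\,(A_{y}-B)(\varphi)\cdot(A'_{y}-B')(\psi)\\
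	&=\,-(\alpha_{y}-\alpha_{0})(\varphi)\cdot(\alpha'_{y}-B')(\psi)\,\geq\,-\Phi\Psi .
\end{align*}
As the marginals agree, the desired inequality follows.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{theorem:encoding}
Let $s\in\N_{\geq1}$ and $\delta\in(0,\frac13)$. There exist $b\in\N_{\geq1}$, probability measures $\gamma_{0},\ldots,\gamma_{s}$ on $\{0,1\}^{b}$, and a map $\chi\colon\{0,1\}^{b}\to\{0,\ldots,s\}$ with the following properties.
\begin{enumerate}
	\item[\textnormal{(i)}] $\gamma_{y}(\{x\mid\chi(x)=y\})\geq1-3\delta$ for each $y\in\{0,\ldots,s\}$.
	\item[\textnormal{(ii)}] Let $V$ be any finite set and let $Y$ be negatively associated in $\{0,\ldots,s\}^{V}$. If $X$ has conditional law $\bigotimes_{i\in V}\gamma_{Y_{i}}$ given $Y$, then $X$ is negatively associated in $\{0,1\}^{V\times[b]}$.
\end{enumerate}
\end{thm}

\begin{proof}
With $J$ and $K$ as above, choose $b\geq(K+J)^{2}/\delta$. Throw $N_{y}$ balls independently and uniformly into $b$ bins, and let $\gamma_{y}$ be the law of the indicator vector of the occupied bins. Let $\chi(x)\defeq|x|-K$ if this number belongs to $\{0,\ldots,s\}$, and $\chi(x)\defeq0$ otherwise. The probability that some two balls share a bin is at most $\delta$, so (i) holds.

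For (ii), let $V\times[b]$ be the disjoint union of $S$ and $T$, and let $f$ and $g$ be increasing functions of $X_{S}$ and $X_{T}$. For $i\in V$, let $p_{i}$ be the proportion of the block $\{i\}\times[b]$ that lies in $S$. Let $r_{i}$ and $r'_{i}$ be the numbers of balls of this block that land in $S$ and in $T$. Given $Y$, $r$ and $r'$, the balls are independent and uniformly distributed over their respective parts of the blocks. Hence $f$ and $g$ are conditionally independent, and their conditional expectations have the form $\hat f(r)$ and $\hat g(r')$. Since an additional ball can only enlarge the set of occupied bins, $\hat f$ and $\hat g$ are increasing on $\N^{V}$. (We let them be constant in a coordinate whose part of the block is empty.) It remains to show that $\Cov(\hat f(r),\hat g(r'))\leq0$.

Given $Y$, the pairs $(r_{i},r'_{i})$ are independent, with laws $\pi_{Y_{i}}$ formed with the parameters $p_{i}$. Replace these laws, one at a time, by the laws $\widetilde\pi_{Y_{i}}$ from Lemma~\ref{lemma:owner}. When all other pairs are fixed, $\hat f$ is an increasing function of $r_{i}$ and $\hat g$ is an increasing function of $r'_{i}$. So each replacement preserves $\E\hat f$ and $\E\hat g$, and does not decrease $\E(\hat f\hat g)$. Thus it is enough to bound the covariance after all replacements have been made.

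The new model can be described as follows, with the data of Lemma~\ref{lemma:owner} formed for $p_{i}$ in block $i$. Let $O=(O_{i})_{i\in V}$ be a vector of independent bits, independent of $Y$, with $\PP(O_{i}=1)=\theta_{i}$. Given $O$ and $Y$, all the variables $r_{i}$ and $r'_{i}$ are independent. Their laws are $A_{Y_{i}}$ and $B'$ if $O_{i}=1$, and they are $B$ and $A'_{Y_{i}}$ if $O_{i}=0$. Let
\[
	F(O,Y)\,\defeq\,\E(\hat f\mid O,Y),\qquad G(O,Y)\,\defeq\,\E(\hat g\mid O,Y).
\]
For fixed $O$, the function $F$ is an increasing function of $(Y_{i})_{i\colon O_{i}=1}$, and $G$ is an increasing function of $(Y_{i})_{i\colon O_{i}=0}$. Negative association of $Y$ therefore gives
\[
	\E(\hat f\hat g)\,=\,\E(FG)\,\leq\,\E\bigl(\E(F\mid O)\,\E(G\mid O)\bigr).
\]
Since $B\st A_{y}$ and $B'\st A'_{y}$ for every $y$, the function $\E(F\mid O)$ is increasing in $O$, while $\E(G\mid O)$ is decreasing in $O$. By Harris's inequality~\cite{Harris}, an increasing and a decreasing function of independent bits are non-positively correlated. Hence $\E(\hat f\hat g)\leq\E\hat f\,\E\hat g$, as required.
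\end{proof}

\section{Failure of concentration}\label{section:failure}

This section contains the counterexample to Mossel's conjecture. We begin by putting Sections~\ref{section:cover} and~\ref{section:encoding} together. A map $\zeta\colon\{0,1\}^{b}\to\Sigma$ will be applied to elements of $\{0,1\}^{V\times[b]}$ block by block. The resulting map to $\Sigma^{V}$ is $1$-Lipschitz.

\begin{prop}\label{proposition:realisation}
Let $\Sigma$ be a finite abelian group, let $D,\Delta\in\N_{\geq1}$, and let $\epsilon\in(0,1)$. There exist $b\in\N_{\geq1}$, $\kappa>0$ and $\zeta\colon\{0,1\}^{b}\to\Sigma$ with the following property. For every non-empty $V$ and every $(D,\Delta)$-local $C\leq\Sigma^{V}$, there are probability measures $(\nu_{v})_{v\in\Sigma^{V}}$ on $\{0,1\}^{V\times[b]}$ such that
\begin{enumerate}
	\item[\textnormal{(i)}] if, for every $S\subseteq V$, the group $C$ conceals $\mathcal{V}$ from $S$ or from $V\setminus S$, then all convex combinations of $(\nu_{v})_{v\in\mathcal{V}}$ are negatively associated;
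	\item[\textnormal{(ii)}] if $C$ conceals $\mathcal{V}$ from $S$, then the measures $(\nu_{v})_{v\in\mathcal{V}}$ have the same marginal on $S\times[b]$;
	\item[\textnormal{(iii)}] $\int d_{H}(\zeta(x),v+C)\,d\nu_{v}(x)\leq\epsilon|V|$ for every $v$;
	\item[\textnormal{(iv)}] $\nu_{v}(|f-\nu_{v}(f)|\geq r)\leq2\exp(-\kappa r^{2}/|V|)$ for every $v$, every $1$-Lipschitz $f$, and every $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta\defeq\epsilon/(\Delta+3)$. Take $s$, $\vartheta$ and $Y^{v}$ from Proposition~\ref{proposition:cover}, and then $b$, $\gamma_{y}$ and $\chi$ from Theorem~\ref{theorem:encoding}. Put $\zeta\defeq\vartheta\circ\chi$. For $i\in V$, let $\omega_{i}=(\omega_{i,0},\ldots,\omega_{i,s})$ have law $\gamma_{0}\otimes\cdots\otimes\gamma_{s}$, with all the variables $\omega_{i}$ and $\xi_{a}$ independent. Let $\nu_{v}$ be the law of the vector $X^{v}$ whose $i$-th block is $\omega_{i,Y^{v}_{i}}$.

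Under the hypothesis of (i), every convex combination of the laws of $(Y^{v})_{v\in\mathcal{V}}$ is negatively associated, by Proposition~\ref{proposition:cover}(i),(ii) and Lemma~\ref{lemma:closure}(3). Its encoding is the corresponding convex combination of $(\nu_{v})_{v\in\mathcal{V}}$, so (i) follows from Theorem~\ref{theorem:encoding}(ii). Point (ii) is a consequence of Proposition~\ref{proposition:cover}(ii). Point (iii) follows from Proposition~\ref{proposition:cover}(iii), since $\E\,d_{H}(\chi(X^{v}),Y^{v})\leq3\delta|V|$.

For (iv), note that changing $\omega_{i}$ alters at most $b$ bits of $X^{v}$, and changing $\xi_{a}$ alters at most $b|E_{a}|$ bits. The squares of these weights add up to at most $b^{2}(1+D\Delta)|V|$. Theorem~\ref{theorem:SS} gives (iv) with $\kappa\defeq1/(4b^{2}(1+D\Delta))$.
\end{proof}

We need a local code that has many distant cosets and projects onto every half of the coordinates. Its dual is a low-density parity-check code in the sense of Gallager~\cite{Gallager}. The existence of such codes is standard, and we include a short proof.

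\begin{lem}\label{lemma:code}
Let $q\defeq2^{12}$. There are $D,\Delta\in\N_{\geq1}$ such that, for all large $m$, there exist a $(D,\Delta)$-local subspace $C\leq\F_{q}^{m}$ and a set $\mathcal{V}\subseteq\F_{q}^{m}$ with
\begin{enumerate}
	\item[\textnormal{(i)}] $\{c_{S}\mid c\in C\}=\F_{q}^{S}$ whenever $S\subseteq[m]$ and $|S|\leq m/2$;
	\item[\textnormal{(ii)}] $|\mathcal{V}|\geq e^{m/2}$, and $d_{H}(v+C,v'+C)>m/10$ for distinct $v,v'\in\mathcal{V}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $D$ with $(99/100)^{D}\leq1/q$, and put $\Delta\defeq100D$ and $M\defeq\lceil2m/3\rceil$. Let $e_{1},\ldots,e_{m}$ be the standard basis of $\F_{q}^{m}$. Let $g_{1},\ldots,g_{M}$ be independent copies of $\sum_{\ell=1}^{D}c_{\ell}e_{i_{\ell}}$, where all $i_{\ell}\in[m]$ and $c_{\ell}\in\F_{q}$ are independent and uniform.

Fix $z\in\F_{q}^{m}$ with $|z|\geq m/100$. Given that some $i_{\ell}$ lies in $\spt z$, the product $\langle g_{a},z\rangle$ is uniform in $\F_{q}$. So $\PP(\langle g_{a},z\rangle=0)\leq2/q=2^{-11}$. There are at most $2^{m}q^{m/2}=2^{7m}$ vectors $z$ with $|z|\leq m/2$, and $2^{7m-11M}<1$. We may therefore fix $g_{1},\ldots,g_{M}$ such that their annihilator $U$ contains no $z$ with $m/100\leq|z|\leq m/2$.

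It follows that $U_{0}\defeq\{z\in U\mid|z|<m/100\}$ is a subspace. Let $I_{0}$ be the union of the supports of its elements. The average of $|z|$ over $U_{0}$ equals $(1-1/q)|I_{0}|$, so $|I_{0}|\leq m/50$. Let $I_{1}$ be the set of indices lying in $\spt g_{a}$ for more than $\Delta$ values of $a$. Then $|I_{1}|\leq MD/\Delta\leq m/100$. Put $I\defeq I_{0}\cup I_{1}$, and let $C$ be spanned by $g_{1},\ldots,g_{M}$ and $\{e_{i}\mid i\in I\}$.

The non-empty sets among $\spt g_{a}\setminus I$, together with the singletons of all indices they leave uncovered, witness that $C$ is $(D,\Delta)$-local. If $z$ annihilates $C$ and $|z|\leq m/2$, then $z\in U_{0}$ and $z$ vanishes on $I_{0}$, so $z=0$. By duality, this is (i).

For large $m$, we have $\dim C\leq M+3m/100\leq3m/4$. Let $\mathcal{V}$ be maximal with the separation property in (ii). Then every vector is within distance $m/10$ of $\mathcal{V}+C$, so that $q^{m}\leq|\mathcal{V}|\,q^{3m/4}\,2^{m}q^{m/10}$. Hence $|\mathcal{V}|\geq2^{4m/5}\geq e^{m/2}$.
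\end{proof}

Here is the main theorem of the paper.

\begin{thm}\label{theorem:main}
There exists $c>0$ such that, for all large $n$, there are $N\geq e^{cn}$, probability measures $\nu_{1},\ldots,\nu_{N}$ on $\{0,1\}^{n}$ with the same one-dimensional marginals, and sets $A_{1},\ldots,A_{N}\subseteq\{0,1\}^{n}$ with the following properties.
\begin{enumerate}
	\item[\textnormal{(i)}] Every convex combination of $\nu_{1},\ldots,\nu_{N}$ is negatively associated.
	\item[\textnormal{(ii)}] $\nu_{j}(A_{j})\geq1-e^{-cn}$ for every $j$.
	\item[\textnormal{(iii)}] $d_{H}(A_{j},A_{j'})\geq cn$ whenever $j\neq j'$.
	\item[\textnormal{(iv)}] $\nu_{j}(|f-\nu_{j}(f)|\geq r)\leq2\exp(-cr^{2}/n)$ for every $j$, every $1$-Lipschitz $f$, and every $r>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $q$, $D$ and $\Delta$ from Lemma~\ref{lemma:code}. Apply Proposition~\ref{proposition:realisation} with $\Sigma=\F_{q}$ and $\epsilon=1/60$ to obtain $b$, $\kappa$ and $\zeta$, none of which depends on $n$. Let $m\defeq\lfloor n/b\rfloor$, let $C$ and $\mathcal{V}$ be as in Lemma~\ref{lemma:code}, and consider the measures $(\nu_{v})_{v\in\mathcal{V}}$ on $\{0,1\}^{[m]\times[b]}$.

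By Lemma~\ref{lemma:code}(i), the code $C$ conceals $\mathcal{V}$ from every set of at most $m/2$ indices. This includes all singletons and one side of every bipartition of $[m]$. By Proposition~\ref{proposition:realisation}(i),(ii), the measures $\nu_{v}$ have the same one-dimensional marginals, and all their convex combinations are negatively associated.

For $v\in\mathcal{V}$, let
\[
	A_{v}\,\defeq\,\left\{x\ \middle|\ d_{H}(\zeta(x),v+C)\leq\tfrac{m}{30}\right\}.
\]
The function $x\mapsto d_{H}(\zeta(x),v+C)$ is $1$-Lipschitz, so Proposition~\ref{proposition:realisation}(iii),(iv) gives $\nu_{v}(A_{v})\geq1-2\exp(-\kappa m/3600)$. If $x\in A_{v}$ and $x'\in A_{v'}$ with $v\neq v'$, then
\[
	d_{H}(x,x')\,\geq\,d_{H}(\zeta(x),\zeta(x'))\,\geq\,\tfrac{m}{10}-\tfrac{2m}{30}\,=\,\tfrac{m}{30}.
\]
Finally, adjoin $n-mb$ coordinates that are constantly $0$. Since $n/(2b)\leq m\leq n$, all assertions hold with a sufficiently small absolute constant $c$.
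\end{proof}

\begin{cor}\label{corollary:mossel}
There exists $c'>0$ such that, for all large $n$, there are a negatively associated $X$ in $\{0,1\}^{n}$ and an increasing $1$-Lipschitz $f\colon\{0,1\}^{n}\to\R$ with
\[
	\PP\bigl(f(X)-\E f(X)\geq c'n\bigr)\,\geq\,\tfrac13
	\quad\text{and}\quad
	\PP\bigl(f(X)-\E f(X)\leq-c'n\bigr)\,\geq\,\tfrac13 .
\]
In particular, \eqref{E:mossel} fails for every choice of $c_{0},c_{1}>0$.
\end{cor}

\begin{proof}
In the notation of Theorem~\ref{theorem:main}, let $X$ have law $\frac12(\nu_{1}+\nu_{2})$, and let
\[
	f(x)\,\defeq\,\tfrac12\bigl(d_{H}(x,A_{1})+|x|\bigr).
\]
Changing a coordinate from $0$ to $1$ raises $f$ by an amount in $[0,1]$, so $f$ is increasing and $1$-Lipschitz. The function $|x|$ has the same mean under $\nu_{1}$ and $\nu_{2}$. By Theorem~\ref{theorem:main}(ii),(iii), we therefore have $\nu_{2}(f)-\nu_{1}(f)\geq cn/3$ for large $n$. Thus $\nu_{2}(f)-\E f(X)=\E f(X)-\nu_{1}(f)\geq cn/6$. Theorem~\ref{theorem:main}(iv) now gives the conclusion with $c'\defeq c/12$.
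\end{proof}

\begin{remark}
The variance of $f(X)$ in Corollary~\ref{corollary:mossel} is at least $\frac23(c'n)^{2}$. This order is the largest possible, as the range of a $1$-Lipschitz function on $\{0,1\}^{n}$ has length at most $n$. In particular, negatively associated measures on cubes with the normalised Hamming metric need not form a L\'evy family.
\end{remark}

\section{Intersecting families}\label{section:intersecting}

We finish by determining which sets of negatively associated variables can read a common bit through increasing functions. The proof composes the code of Lemma~\ref{lemma:code} with the additive secret sharing scheme of Benaloh--Leichter~\cite{BL}.

\begin{thm}\label{theorem:intersecting}
Let $\mathcal{F}$ be a non-empty family of non-empty subsets of a finite set $P$. The following are equivalent.
\begin{enumerate}
	\item[\textnormal{(i)}] Any two members of $\mathcal{F}$ intersect.
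	\item[\textnormal{(ii)}] For every $\eta>0$, there are $n\in\N_{\geq1}$, a negatively associated $X$ in $\{0,1\}^{P\times[n]}$, and increasing events $(G_{F})_{F\in\mathcal{F}}$, with $G_{F}$ determined by $X_{F\times[n]}$, such that
	\[
		\PP\Bigl(\bigcap\nolimits_{F\in\mathcal{F}}G_{F}\Bigr)\,\geq\,\tfrac12-\eta
		\qquad\text{and}\qquad
		\PP\Bigl(\bigcup\nolimits_{F\in\mathcal{F}}G_{F}\Bigr)\,\leq\,\tfrac12+\eta .
	\]
\end{enumerate}
\end{thm}

\begin{proof}
(ii)$\Longrightarrow$(i). If $F,F'\in\mathcal{F}$ were disjoint, then negative association would give $\frac12-\eta\leq\PP(G_{F})\PP(G_{F'})\leq(\frac12+\eta)^{2}$, which is false for small $\eta$.

(i)$\Longrightarrow$(ii). For large $m$, take $C\leq\F_{q}^{m}$ from Lemma~\ref{lemma:code}, and pick $v\in\F_{q}^{m}$ with $d_{H}(v,C)>m/10$. Let $\Sigma\defeq\F_{q}^{\mathcal{F}}$ and $V\defeq P\times[m]$. For $F\in\mathcal{F}$, define a linear map $\Lambda_{F}\colon\Sigma^{V}\to\F_{q}^{m}$ by
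\[
	\Lambda_{F}(u)_{i}\,\defeq\,\sum\nolimits_{p\in F}u_{(p,i)}(F).
\]
It is $1$-Lipschitz and depends only on the coordinates in $F\times[m]$. Choose $p_{F}\in F$ for each $F\in\mathcal{F}$. For $w\in\F_{q}^{m}$, let $\ell(w)\in\Sigma^{V}$ be given by $\ell(w)_{(p_{F},i)}(F)\defeq w_{i}$, with all other entries zero. Then $\Lambda_{F}(\ell(w))=w$ for every $F$. Put
\[
	\widetilde C\,\defeq\,\ell(C)+\bigcap\nolimits_{F\in\mathcal{F}}\ker\Lambda_{F}.
\]
If $(E_{a})$ witnesses that $C$ is $(D,\Delta)$-local, then the sets $P\times E_{a}$ and $P\times\{i\}$, for $i\in[m]$, witness that $\widetilde C$ is $(D|P|,\Delta+1)$-local.

Say that $S\subseteq V$ \emph{holds} $i\in[m]$ if $F\times\{i\}\subseteq S$ for some $F\in\mathcal{F}$. We claim that $\widetilde C$ conceals $\{0,\ell(v)\}$ from every $S$ that holds at most $m/2$ indices. By Lemma~\ref{lemma:code}(i), some $c\in C$ agrees with $v$ at all indices held by $S$. For every other index $i$ and every $F\in\mathcal{F}$, choose $p\in F$ with $(p,i)\notin S$, and set $u_{(p,i)}(F)\defeq c_{i}-v_{i}$. Let all remaining entries of $u$ be zero. Then $\Lambda_{F}(\ell(v)+u)=c$ for every $F$, so $\ell(v)+u\in\widetilde C$. This element agrees with $\ell(v)$ on $S$, which proves the claim.

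By (i), no index is held by both $S$ and $V\setminus S$. So the claim applies to one side of every bipartition of $V$, and it also applies to all singletons. Apply Proposition~\ref{proposition:realisation} to $\widetilde C$ with $\epsilon\defeq1/(40|P|)$, noting that $b$ and $\kappa$ do not depend on $m$. Let $\mu_{0}\defeq\nu_{0}$ and $\mu_{1}\defeq\nu_{\ell(v)}$, and identify $V\times[b]$ with $P\times[n]$, where $n\defeq mb$. Then $\mu_{0}$ and $\mu_{1}$ have the same one-dimensional marginals, and a vector $X$ with law $\frac12(\mu_{0}+\mu_{1})$ is negatively associated.

The function $h_{F}(x)\defeq d_{H}(\Lambda_{F}(\zeta(x)),C)$ is $1$-Lipschitz and depends only on $x_{F\times[n]}$. Since $\Lambda_{F}(\widetilde C)=C$, Proposition~\ref{proposition:realisation}(iii) gives $\mu_{0}(h_{F})\leq m/40$ and $\mu_{1}(h_{F})\geq m/10-m/40$. Hence
\[
	f_{F}(x)\,\defeq\,\tfrac12\bigl(h_{F}(x)+|x_{F\times[n]}|\bigr)
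\]
is an increasing $1$-Lipschitz function of $x_{F\times[n]}$ with $\mu_{1}(f_{F})-\mu_{0}(f_{F})\geq m/40$. Let $G_{F}$ be the event that $f_{F}\geq\frac12(\mu_{0}(f_{F})+\mu_{1}(f_{F}))$. By Proposition~\ref{proposition:realisation}(iv), we have $\mu_{0}(G_{F})\to0$ and $\mu_{1}(G_{F})\to1$ as $m\to\infty$. Since $\mathcal{F}$ is fixed, (ii) follows.
\end{proof}

Suppose that the events $G_{1},\ldots,G_{M}$ are determined by sets of coordinates such that each coordinate lies in at most $k$ of these sets. For independent coordinates, Finner's inequality~\cite{Finner} states that
\[
	\PP\Bigl(\bigcap\nolimits_{a\in[M]}G_{a}\Bigr)\,\leq\,\prod\nolimits_{a\in[M]}\PP(G_{a})^{1/k}.
\]
For $k=1$ and increasing events, this also holds under negative association. For general $k$, there is no decay in $M/k$ at all.

\begin{cor}\label{corollary:finner}
For every $\eta>0$, there are negatively associated Bernoulli random variables and increasing events $G_{1},\ldots,G_{M}$ such that each variable affects at most $\eta M$ of the events, $\PP(G_{a})\leq\frac12+\eta$ for every $a\in[M]$, and $\PP(\bigcap_{a}G_{a})\geq\frac12-\eta$.
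\end{cor}

\begin{proof}
Apply Theorem~\ref{theorem:intersecting} to the lines of a projective plane of prime order $t\geq1/\eta$. There are $M=t^{2}+t+1$ lines, any two of them meet, and each point lies on $t+1\leq\eta M$ of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~Benaloh and J.~Leichter, \emph{Generalized secret sharing and monotone functions}, Advances in Cryptology -- CRYPTO '88, Lecture Notes in Comput. Sci. 403, Springer, 1990, 27--35.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en, and T.~M.~Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{CGFS} F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl, and J.~B.~Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A \textbf{43} (1986), 23--37.

\bibitem{DR} D.~Dubhashi and D.~Ranjan, \emph{Balls and bins: a study in negative dependence}, Random Structures Algorithms \textbf{13} (1998), 99--124.

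\bibitem{DLLSV} S.~Duppala, G.~Z.~Li, J.~Luque, A.~Srinivasan, and R.~Valieva, \emph{Concentration of submodular functions and read-$k$ families under negative dependence}, Innovations in Theoretical Computer Science (ITCS), 2025.

\bibitem{EH} L.~Eldar and A.~W.~Harrow, \emph{Local Hamiltonians whose ground states are hard to approximate}, Proc. 58th IEEE Symposium on Foundations of Computer Science, 2017, 427--438.

\bibitem{Farlie} D.~J.~G.~Farlie, \emph{The performance of some correlation coefficients for a general bivariate distribution}, Biometrika \textbf{47} (1960), 307--323.

\bibitem{Finner} H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{Gallager} R.~G.~Gallager, \emph{Low-Density Parity-Check Codes}, MIT Press, 1963.

\bibitem{GV} K.~Garbe and J.~Vondr\'ak, \emph{Concentration of Lipschitz functions of negatively dependent variables}, preprint, 2018, arXiv:1804.10084.

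\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan, \emph{A tail bound for read-$k$ families of functions}, Random Structures Algorithms \textbf{47} (2015), 99--108.

\bibitem{Harris} T.~E.~Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{HS} J.~Hermon and J.~Salez, \emph{Modified log-Sobolev inequalities for strong-Rayleigh measures}, Ann. Appl. Probab. \textbf{33} (2023), 1501--1514.

\bibitem{JP} K.~Joag-Dev and F.~Proschan, \emph{Negative association of random variables with applications}, Ann. Statist. \textbf{11} (1983), 286--295.

\bibitem{McDiarmid} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge University Press, 1989, 148--188.

\bibitem{OW} L.~H.~Ozarow and A.~D.~Wyner, \emph{Wire-tap channel II}, AT\&T Bell Labs. Tech. J. \textbf{63} (1984), 2135--2157.

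\bibitem{PP} R.~Pemantle and Y.~Peres, \emph{Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures}, Combin. Probab. Comput. \textbf{23} (2014), 140--160.

\bibitem{SS} F.~M.~Schneider and S.~Solecki, \emph{Concentration of measure, classification of submeasures, and dynamics of $L_{0}$}, J. Funct. Anal. \textbf{280} (2021), 108890.

\bibitem{Shao} Q.-M.~Shao, \emph{A comparison theorem on moment inequalities between negatively associated and independent random variables}, J. Theoret. Probab. \textbf{13} (2000), 343--356.

\end{thebibliography}

\end{document}
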